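\documentclass[reqno,12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\parskip=\medskipamount
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\NC}{\mathcal{NC}}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks[1]

\title[Jacobi parameters and rigidity of free convolution]{Jacobi parameters of arbitrary operator-valued distributions and rigidity of free convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
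\subjclass[2020]{Primary 46L54; Secondary 42C05}

\begin{document}

\begin{abstract}
Anshelevich and Williams expressed the joint moments of two $\B$-free random variables as a sum over colored non-crossing partitions, provided both variables have Jacobi parameters in $\B$. We remove this hypothesis. Every bounded $\B$-valued distribution has canonical Jacobi parameters in a sequence of von Neumann algebras, and an arbitrary family is free exactly when the colored partition formula holds. We then ask when the parameters of a sum of free variables remain in $\B$. Over a simple $C^\ast$-algebra, and for non-proportional covariances, this happens only for free Meixner summands. Over a matrix algebra the same is true whenever the covariance has Kraus rank at least three. Finally, we find all maximal classes of matrix-valued Jacobi-Szeg\H{o} distributions closed under free convolution.
\end{abstract}

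\maketitle

\section{Introduction}

The moments of a probability measure on $\R$ are encoded by its Jacobi parameters $\lambda_n \in \R$, $\alpha_n \geq 0$, through the continued fraction
\[
M(z) = \cfrac{1}{1 - \lambda_1 z - \cfrac{\alpha_1 z^2}{1 - \lambda_2 z - \cdots}},
\]
or equivalently through a sum over non-crossing partitions into pairs and singletons \cite{Fla80,AB98}. Every measure with finite moments has such parameters.

In operator-valued probability \cite{Voi95,Spe98}, the scalars are replaced by a unital $C^\ast$-algebra $\B$. Anshelevich and Williams \cite{AW18} took the $\lambda_n$ to be self-adjoint elements of $\B$ and the $\alpha_n$ to be completely positive maps on $\B$, and called the resulting distributions \emph{Jacobi-Szeg\H{o}}. Their main result \cite[Theorem 4.3]{AW18} computes the joint moments of two $\B$-free Jacobi-Szeg\H{o} variables as a sum over two-color partitions. The hypothesis on the variables is a real restriction. Answering a question of Speicher, they showed that it can already fail for a sum of two free Bernoulli variables \cite[Example 6.2]{AW18}. On the other hand, it persists under free convolution within each free Meixner family \cite[Proposition 3.20]{AW18}.

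This article has two aims: to prove the joint moment formula without the hypothesis, and to find out when the hypothesis survives free convolution.

In Section~\ref{Sec:Favard} we let the $n$th parameter live in its own algebra $\B_n$. Theorem~\ref{Thm:Favard} shows that every bounded distribution, over any $\B$, then has Jacobi parameters, and that they are unique under a minimality condition. In Section~\ref{Sec:Joint} we prove that any family of variables is $\B$-free if and only if its joint moments are given by the colored partition formula in these parameters (Theorem~\ref{Thm:Joint}). The theorem of \cite{AW18} is one implication of this, for two variables with all $\B_n = \B$.

Both proofs are short and use familiar ideas. Block tridiagonal models are classical. They are known for states on non-commutative polynomials \cite{Con02,Ans08}, and for operator-valued measures under an invertibility assumption (see \cite[Theorem 4.3]{Mis26}). The closest general moment formula is the description of freeness by Boolean cumulants, due to Jekel and Liu \cite[Proposition 4.30]{JL20} and, in the scalar case, to Fevrier, Mastnak, Nica and Szpojankowski \cite{FMNS20}. It corresponds to one non-minimal choice of parameters, see Remark~\ref{Rem:Boolean}.

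Most of the work goes into the second aim. Let $\mu_1, \mu_2$ be Jacobi-Szeg\H{o} distributions which are not point masses. In Section~\ref{Sec:Conv} we show that the Jacobi-Szeg\H{o} class is closed under $\boxplus$ only for $\B = \C$. If $\B$ is simple and the two covariances are not proportional, then $\mu_1 \boxplus \mu_2$ is Jacobi-Szeg\H{o} if and only if $\mu_1$ and $\mu_2$ lie in the same free Meixner family (Theorem~\ref{Thm:Simple}). In Section~\ref{Sec:Matrix} we obtain the same conclusion over $M_d(\C)$ for proportional covariances of Kraus rank at least three (Theorem~\ref{Thm:Rank}). In Section~\ref{Sec:Classes} we drop all conditions on covariances and classify the $\boxplus$-closed classes over $M_d(\C)$. Each is contained in a free Meixner family or in an explicit copy of the scalar theory (Theorem~\ref{Thm:Classes}). The nearest earlier result we know is scalar: Anshelevich and M{\l}otkowski \cite{AM12} proved that the Jacobi parameters of $\mu^{\boxplus t}$ are polynomial in $t$ only for free Meixner $\mu$.

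Section~\ref{Sec:Examples} shows that the assumptions made are needed. It also records the case we leave open over $M_d(\C)$: a single pair with proportional covariances of Kraus rank at most two.

\section{Preliminaries}

\subsection{Combinatorial preliminaries}

Denote by $\NC_{1,2}(n)$ the non-crossing partitions of $\{1, \ldots, n\}$ into pairs and singletons. The \emph{parent} of a block is the innermost pair enclosing it, if there is one. Given colors $i_1, \ldots, i_n$, let $\NC_{1,2}(i_1, \ldots, i_n)$ consist of the partitions whose pairs join points of equal color. As in \cite{AW18}, a block has \emph{depth} $1$ if it has no parent or if its parent has a different color. Otherwise its depth is one more than that of its parent.

\subsection{Preliminaries on operator-valued distributions}

We write $\Sigma_{alg}(\B)$ for the unital $\B$-bimodule maps $\B\langle X \rangle \to \B$, and $\Sigma(\B)$ for the completely positive ones. The distributions of self-adjoint elements of $\B$-valued $C^\ast$-probability spaces $(\mc{A}, E, \B)$ form the subset $\Sigma^0(\B)$.

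The free cumulants $\kappa_n : \B^{n-1} \to \B$ of an element of $\Sigma_{alg}(\B)$ can be prescribed arbitrarily, and they add under $\boxplus$ \cite{Spe98,ABFN13}. We call $\kappa_2$ the \emph{covariance}. A distribution, positive or not, is \emph{semicircular} if $\kappa_n = 0$ for $n \geq 3$. The centered one with covariance $\eta$ is $\gamma_\eta$, and $\delta_\lambda$ is the point mass at $\lambda$. Put
\[
g_\mu(b) = \sum_{n \geq 0} b \, \mu[(Xb)^n], \qquad r_\mu(b) = \sum_{n \geq 1} \kappa_n(b, \ldots, b).
\]
Here $b$ runs over strictly upper triangular matrices over $\B$ of all sizes. Thus the sums are finite, and either function determines $\mu$. The map $g_\mu$ is a bijection of these matrices, and the moment-cumulant formula says that $g_\mu(b)$ is the unique solution $g$ of
\begin{equation}\label{MC}
g = b + b \, r_\mu(g) \, g.
\end{equation}

\subsection{Jacobi-Szeg\H{o} distributions}

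Let $\lambda_n \in \B$ be self-adjoint and $\alpha_n : \B \to \B$ completely positive. They define $\mu = J(\lambda_1, \lambda_2, \ldots; \alpha_1, \alpha_2, \ldots) \in \Sigma(\B)$. Let $\mu^{[j]}$ be obtained by deleting the first $j$ parameters of each kind, and write $\mu' = \mu^{[1]}$. We use the following facts from \cite[Section 3]{AW18}. First,
\begin{equation}\label{CF}
g_\mu(b) = b + b \bigl( \lambda_1 + \alpha_1[g_{\mu'}(b)] \bigr) g_\mu(b).
\end{equation}
Second, convolution with $\delta_\lambda$ adds $\lambda$ to every $\lambda_n$. Third, $J(\lambda, \lambda, \ldots; \eta, \eta, \ldots) = \delta_\lambda \boxplus \gamma_\eta$.

For self-adjoint $\lambda$ and a $\ast$-preserving linear map $\theta$, the \emph{free Meixner family} $\mc{M}(\lambda, \theta)$ consists of the point masses and the Jacobi-Szeg\H{o} distributions
\[
J(m, \, m + \lambda, \, m + \lambda, \ldots; \ \eta, \, \eta + \theta, \, \eta + \theta, \ldots).
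\]
It is closed under $\boxplus$ by \cite[Proposition 3.20]{AW18}.

\section{Jacobi parameters of general distributions}\label{Sec:Favard}

\begin{Defn}\label{Def:System}
Let $\mc{D} \supset \B$ be an algebra with the same unit. A \emph{Jacobi system over $\mc{D}$} consists of algebras $\B_0 = \mc{D}, \B_1, \B_2, \ldots$, each with a unital homomorphism $\mc{D} \to \B_n$, together with elements $\lambda_n \in \B_{n-1}$ and linear maps $\alpha_n : \B_n \to \B_{n-1}$.

For $\pi \in \NC_{1,2}(n)$, define $T_\pi(b_0 X \cdots X b_n) \in \mc{D}$ as follows. Replace a singleton of depth $k$ by $\lambda_k$, and a pair of depth $k$ by $\alpha_k$ applied to everything it encloses. Elements of $\mc{D}$ are mapped into whichever $\B_k$ is required. The system \emph{represents} $\mu$ if for all $b_j \in \B$,
\[
\mu[b_0 X \cdots X b_n] = \sum_{\pi \in \NC_{1,2}(n)} T_\pi(b_0 X \cdots X b_n).
\]
\end{Defn}

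By \cite[Proposition 3.3]{AW18}, a Jacobi-Szeg\H{o} distribution is represented by its parameters, with all $\B_n = \B$. To treat general distributions, let $\B$ act on a Hilbert space $H$ by its universal representation. Then $\B'' = \B^{\ast\ast}$, which is $\B$ itself when $\B$ is finite-dimensional.

\begin{Defn}
A \emph{Jacobi operator} consists of the following data.
\begin{itemize}
\item Hilbert spaces $H_0 = H, H_1, H_2, \ldots$, each carrying commuting unital $\ast$-representations of $\B$ and $\B'$, which on $H_0$ are the given ones.
\item Bounded operators $\lambda_n = \lambda_n^\ast$ on $H_{n-1}$ and $a_n : H_{n-1} \to H_n$, all commuting with $\B'$.
\end{itemize}
It is \emph{minimal} if $\B a_n H_{n-1}$ spans a dense subspace of $H_n$ for every $n \geq 1$.
\end{Defn}

Let $\B_n$ be the commutant of $\B'$ on $H_n$, and put $\alpha_n[T] = a_n^\ast T a_n$. The action of $\B$ on $H_n$ extends to a normal homomorphism $\B^{\ast\ast} \to \B_n$. So we obtain a Jacobi system over $\B^{\ast\ast}$, made of von Neumann algebras, self-adjoint elements and normal completely positive maps.

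Let $\mathbf{J}$ be the block tridiagonal operator with entries $\lambda_n, a_n, a_n^\ast$ on the algebraic direct sum of the $H_n$. Expand the product $b_0 \mathbf{J} \cdots \mathbf{J} b_n$ and match each step up with the corresponding step down. This shows that its compression to $H_0$ is $\sum_\pi T_\pi(b_0 X \cdots X b_n)$.

\begin{Thm}\label{Thm:Favard}
Every $\mu \in \Sigma^0(\B)$ is represented by a minimal Jacobi operator. It is unique up to unitaries which intertwine all the data and are the identity on $H_0$. If $\mu$ is the distribution of $X$, then $\|\lambda_n\|, \|a_n\| \leq \|X\|$.
\end{Thm}

\begin{proof}
Let $X \in (\mc{A}, E, \B)$ have distribution $\mu$. Let $K$ be the separated completion of $\mc{A} \otimes H$ for the inner product $\ip{a \otimes h}{a' \otimes h'} = \ip{h}{E[a^\ast a'] h'}$. Then $\mc{A}$ acts on $K$, and $E$ is the compression to $H = 1 \otimes H$. A positive matrix $(E[a_i^\ast a_j])$ commutes with $\B'$. Hence $y \mapsto 1 \otimes y$ is a bounded $\ast$-representation of $\B'$ on $K$, commuting with $\mc{A}$ (this is Arveson's commutant lifting \cite{Arv69}).

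Let $K_n$ be the closed span of the vectors $P(X) h$ with $h \in H$ and $\deg P \leq n$. Put $H_n = K_n \ominus K_{n-1}$, and let $p_n$ be the projection onto $H_n$. We have $K_0 = H$, and each $K_n$ is invariant under $\B$ and $\B'$. So $p_n$ commutes with both algebras.

Since $X K_n \subset K_{n+1}$ and $X = X^\ast$, we have $p_m X p_n = 0$ for $|m - n| > 1$. Therefore $\lambda_n = p_{n-1} X p_{n-1}$ and $a_n = p_n X p_{n-1}$ form a Jacobi operator representing $\mu$, with the stated bounds. It is minimal because $K_n$ is the closed span of $K_{n-1}$ and $\B X H_{n-1}$.

For any minimal Jacobi operator, induction on $n$ shows that $H_0 \oplus \cdots \oplus H_n$ is the closed span of the vectors $P(\mathbf{J}) h$ with $\deg P \leq n$. Their inner products are $\ip{h}{\mu[P^\ast P'] h'}$, which depend only on $\mu$. So $P(\mathbf{J}) h \mapsto P(X) h$ is an isometry which preserves the grading and intertwines $\B$, $\B'$ and $\mathbf{J}$.
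\end{proof}

We call the resulting $\lambda_n, \alpha_n$ the \emph{canonical Jacobi parameters} of $\mu$.

\section{Joint distributions of $\B$-free random variables}\label{Sec:Joint}

Suppose that for each color $i \in I$ we are given a Jacobi system $(\B_{i,n}, \lambda_{i,n}, \alpha_{i,n})$ over the same $\mc{D}$. For $\pi \in \NC_{1,2}(i_1, \ldots, i_n)$, define $T_\pi$ as in Definition~\ref{Def:System}, using $\lambda_{i,k}$ or $\alpha_{i,k}$ for a block of color $i$ and depth $k$. This makes sense: a block whose parent has another color has depth $1$, so its value lies in $\mc{D}$, which maps into every $\B_{i,k}$.

\begin{Example}
For $\pi = \{(1,7), (2,6), (3,5), (4)\}$, with blocks colored $1, 1, 2, 1$,
\[
T_\pi = b_0 \, \alpha_{1,1} \bigl[ b_1 \, \alpha_{1,2} [ b_2 \, \alpha_{2,1} [ b_3 \lambda_{1,1} b_4 ] \, b_5 ] \, b_6 \bigr] b_7.
\]
\end{Example}

\begin{Thm}\label{Thm:Joint}
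Let $(X_i)_{i \in I}$ be any self-adjoint elements of a $\B$-valued $C^\ast$-probability space, each equipped with its canonical Jacobi parameters. They are $\B$-free if and only if
\begin{equation}\label{Joint}
E[b_0 X_{i_1} b_1 \cdots X_{i_n} b_n] = \sum_{\pi \in \NC_{1,2}(i_1, \ldots, i_n)} T_\pi(b_0 X_{i_1} b_1 \cdots X_{i_n} b_n)
\end{equation}
for all $n$, all $i_j \in I$ and all $b_j \in \B$. The same equivalence holds in an algebraic $\B$-valued probability space, for any Jacobi systems over a common $\mc{D}$ which represent the distributions of the $X_i$.
\end{Thm}

\begin{proof}
Let $\mu_i$ be the distribution of $X_i$. The right-hand side of \eqref{Joint} defines a $\B$-bimodule map $\Phi : \B\langle X_i : i \in I \rangle \to \mc{D}$ which restricts to each $\mu_i$. At most one such map vanishes on all alternating products of centered elements. So it suffices to show that
\begin{equation}\label{Centered}
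\Phi \bigl[ (P_1 - \Phi[P_1]) \cdots (P_m - \Phi[P_m]) \bigr] = 0
\end{equation}
whenever each $P_j$ is a non-constant monomial in one variable and neighboring monomials involve different variables. As in \cite{AW18}, we use inclusion-exclusion.

The letters of $P_1 \cdots P_m$ fall into $m$ intervals. Given a colored partition $\pi$ of these letters, call an interval \emph{closed} if it is a union of blocks. Call a closed interval \emph{good} if the innermost pair enclosing it has a different color or does not exist.

There is always a good interval. This is clear if no pair joins two different intervals. Otherwise take a shortest such pair $W$, with left end in the $j$th interval. The $(j+1)$st interval has another color and lies inside $W$. By the choice of $W$, it is closed, and $W$ is the innermost pair enclosing it.

For a set $S$ of closed intervals, define $T_\pi^S$ by first evaluating each $P_j$, $j \in S$, on its own, and then treating the result as a coefficient in $\mc{D}$. Removing closed intervals does not change the depths of the remaining blocks. So the left-hand side of \eqref{Centered} equals
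\[
\sum_\pi \ \sum_{S} (-1)^{|S|} \, T_\pi^S,
\]
where $S$ runs over all sets of closed intervals of $\pi$. The blocks of a good interval have the same depths in $\pi$ as they have on their own. Hence adding a good interval to $S$, or removing it, leaves $T_\pi^S$ unchanged and reverses the sign. Each inner sum therefore vanishes.
\end{proof}

\begin{Remark}\label{Rem:Boolean}
Any $\mu \in \Sigma_{alg}(\B)$ is represented by the system with $\mc{D} = \B$, $\B_1 = \B\langle X \rangle$, $\lambda_1 = \mu[X]$, $\lambda_2 = X$ and $\alpha_2 = 0$, in which $\alpha_1[b_1 X \cdots X b_{n-1}]$ is the $n$th Boolean cumulant. For these systems, \eqref{Joint} is the formula of \cite{JL20,FMNS20}. One could also derive \eqref{Joint} from that formula by expanding the Boolean cumulants.
\end{Remark}

\section{Free convolutions of Jacobi-Szeg\H{o} distributions}\label{Sec:Conv}

By Theorem~\ref{Thm:Favard}, a sum of bounded free variables always has Jacobi parameters. From now on we ask when they can be taken in $\B$. The first formula below is a form of the evolution equation of \cite[Section 6]{ABFN13}.

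\begin{Lemma}\label{Lem:Core}
Let $\mu = J(\lambda_1, \ldots; \alpha_1, \ldots)$, and define $\rho \in \Sigma_{alg}(\B)$ by $r_\rho = r_{\mu'} - \lambda_1 - \alpha_1$. Then $r_\mu = \lambda_1 + \alpha_1 \circ g_\rho$. That is, $\kappa_1 = \lambda_1$, $\kappa_2 = \alpha_1$, and for $n \geq 1$,
\begin{equation}\label{Factor}
\kappa_{n+2}(b_0, \ldots, b_n) = \alpha_1 \bigl[ b_0 \, \rho[X b_1 \cdots b_{n-1} X] \, b_n \bigr].
\end{equation}
Moreover, $w = g_\mu(b)$ and $g_j = g_{\mu^{[j]}}(b)$ satisfy $g_1 = g_\rho(w)$ and
\begin{equation}\label{System}
g_j = w + w \bigl( \lambda_{j+1} - \lambda_1 + \alpha_{j+1}[g_{j+1}] - \alpha_1[g_1] \bigr) g_j, \qquad j \geq 1.
\end{equation}
\end{Lemma}

\begin{proof}
If $g = b + b x g$ and $w = b + b y w$, then $g = b(1 - xb)^{-1}$ and $w = (1 - by)^{-1} b$, and so $g = w + w(x - y) g$. By \eqref{CF} we may take $y = \lambda_1 + \alpha_1[g_1]$. Taking $x$ from \eqref{CF} for $\mu^{[j]}$ gives \eqref{System}.

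Taking instead $g = g_1$ and $x = r_{\mu'}(g_1)$ gives $g_1 = w + w \, r_\rho(g_1) g_1$. So $g_1 = g_\rho(w)$ by \eqref{MC}. Then $w = b + b(\lambda_1 + \alpha_1[g_\rho(w)]) w$. By \eqref{MC} again, $\mu$ is the distribution whose cumulant function is $\lambda_1 + \alpha_1 \circ g_\rho$.
\end{proof}

We call $\rho$ the \emph{core} of $\mu$. Note that $\rho \boxplus \gamma_{\alpha_1}$ is a translate of $\mu'$, so it is Jacobi-Szeg\H{o}.

\begin{Prop}
The Jacobi-Szeg\H{o} distributions over $\B$ are closed under free convolution if and only if $\B = \C$.
\end{Prop}

\begin{proof}
Over $\C$, every element of $\Sigma(\C)$ has Jacobi parameters. Conversely, let $\varphi$ be a state on $\B$, viewed as a map $\B \to \C 1$. Consider
\[
J(0, 1, 0, \ldots; \mathrm{id}, 0, \ldots) \boxplus J(0, 0, \ldots; \varphi, 0, \ldots).
\]
It is centered, with $\kappa_2 = \mathrm{id} + \varphi$ and $\kappa_3(x,y) = xy$. If it is Jacobi-Szeg\H{o}, then \eqref{Factor} gives $xy = (\mathrm{id} + \varphi)[x \lambda_2 y]$. Setting $x = y = 1$ yields $\lambda_2 = \frac12$. Then $y = 1$ yields $x = \varphi(x)$ for all $x$.
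\end{proof}

\begin{Lemma}\label{Lem:Cancel}
Let $\B$ be simple, let $\beta_j$ be finitely many linear maps on $\B$, and let $u_j \in \B$. If $\sum_j \beta_j[x u_j y] = 0$ for all $x, y \in \B$, then $\sum_j \beta_j \otimes u_j = 0$.
\end{Lemma}

\begin{proof}
We may assume the $u_j$ are linearly independent. The algebra $\B$ is a simple module over the operators $u \mapsto \sum_k x_k u y_k$, and their commutant is the center $\C$. By the Jacobson density theorem, one of these operators sends $u_i$ to $1$ and the other $u_j$ to $0$. Hence $\beta_i = 0$.
\end{proof}

Suppose that $\B$ is simple and $\mu$ is not a point mass, so that $\alpha_1 \neq 0$. By \eqref{Factor} and the lemma, the core is then determined by $\mu$. Also, $\mu \in \mc{M}(\lambda, \theta)$ if and only if $r_\rho = \lambda + \theta$, since both statements say that $\mu' = \delta_{\lambda_1 + \lambda} \boxplus \gamma_{\alpha_1 + \theta}$.

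\begin{Thm}\label{Thm:Simple}
Let $\B$ be simple, and let $\mu_1, \ldots, \mu_N$, $N \geq 2$, be Jacobi-Szeg\H{o} distributions with linearly independent covariances. Then $\mu_1 \boxplus \cdots \boxplus \mu_N$ is Jacobi-Szeg\H{o} if and only if all the $\mu_i$ belong to one family $\mc{M}(\lambda, \theta)$.
\end{Thm}

\begin{proof}
Only necessity needs proof. Let $\mu_i$ have covariance $\eta_i$ and core $\rho_i$. Let the convolution have covariance $\eta = \sum \eta_i$ and core $\rho$. Since cumulants add, \eqref{Factor} gives
\[
\sum_i \eta_i \bigl[ x \, (\rho_i - \rho)[X b_1 \cdots b_{n-1} X] \, y \bigr] = 0.
\]
By Lemma~\ref{Lem:Cancel}, $\rho_i = \rho$ for all $i$. So $\rho \boxplus \gamma_\beta$ is Jacobi-Szeg\H{o} for $\beta = \eta_1, \eta_2, \eta$.

Let $\theta$ be the covariance of $\rho$, and suppose that some cumulant of $\rho$ of order at least $3$ is non-zero. Fix its inner arguments so that it is a non-zero function of the outer arguments $x, y$. By \eqref{Factor}, for each of the three maps $\beta$ this function has the form $(\theta + \beta)[x u_\beta y]$. By Lemma~\ref{Lem:Cancel}, the three maps $\theta + \beta$ are proportional. Then $\eta - \eta_1$ and $\eta - \eta_2$ are linearly dependent, which is false. So $\rho$ is semicircular.
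\end{proof}

\section{Matrix-valued computations}\label{Sec:Matrix}

In this section and the next, $\B = M_d(\C)$.

\begin{Notation}
Let $V$ be $\B$ regarded as a vector space, and let $\F = \prod_{k \geq 0} V^{\otimes k}$. Products in $\F$ are always tensor products, and $(u_1 \cdots u_k)^\ast = u_k^\ast \cdots u_1^\ast$. The algebra $\F$ has no zero divisors. We write $f^{(k)}$ for the component of degree $k$. The \emph{order} of $f$ is the least $k$ with $f^{(k)} \neq 0$. For $C = \sum u v \in V^{\otimes 2}$, put $C[f] = \sum u f v$. If $f$ has order at least $2$, then $\supp f$ is the smallest subspace $S \subset V^{\otimes 2}$ such that $f$ is a sum of terms $C[f']$ with $C \in S$.

We identify $u_1 \cdots u_k$ with the multilinear map sending $(b_1, \ldots, b_{k-1})$ to the matrix product $u_1 b_1 \cdots b_{k-1} u_k$. Every multilinear map arises from a unique tensor. The completely positive maps are the tensors $C = \sum v_j v_j^\ast$ \cite{Cho75}, and the \emph{Kraus rank} of $C$ is the dimension of the span of the $v_j$.

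For a linear functional $\varphi$ on $V$, put $\varphi^\ast(u) = \overline{\varphi(u^\ast)}$. To \emph{contract with $\varphi$} is to apply $\varphi$ to the first tensor leg and $\varphi^\ast$ to the last. This sends $C[f]$ to $C(\varphi) f$ for a scalar $C(\varphi)$, which equals $\sum |\varphi(v_j)|^2$ when $C = \sum v_j v_j^\ast$.
\end{Notation}

A distribution $\nu$ now has a moment series $m_\nu \in \F$, with constant term $1$, and a cumulant series $R_\nu \in \F$. Lemma~\ref{Lem:Core} becomes
\begin{equation}\label{RF}
R_\mu = \lambda_1 + \alpha_1[m_\rho].
\end{equation}
When $\lambda_1 = 0$, the system \eqref{System} corresponds to
\begin{equation}\label{SystemF}
s_j^{-1} = 1 + \alpha_1[s_1] - \lambda_{j+1} - \alpha_{j+1}[s_{j+1}], \qquad j \geq 1.
\end{equation}
Here $g_j$ is obtained from $s_j$ by replacing each $u_1 \cdots u_k$ with the matrix product $w u_1 w \cdots u_k w$. The system \eqref{SystemF} has a unique solution in $\F$, found degree by degree. So the $s_j$ are self-adjoint with constant term $1$, and $s_1 = m_\rho$.

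\begin{Lemma}\label{Lem:Supp}
Let $\Delta = \Delta^\ast \neq 0$ have no constant term, and let $h$ have constant term $1$. Let $U \subset V$ be the smallest subspace with $\Delta \in U \F$. Then $\supp(\Delta h \Delta)$ is contained in $U U^\ast$ and has dimension at least $2 \dim U - 1$.
\end{Lemma}

\begin{proof}
Write $\Delta = \sum_{i=1}^r y_i u_i$, where $(y_i)$ is a basis of $U$ and the $u_i$ are linearly independent. Then $\Delta h \Delta = \sum y_i (u_i h u_j^\ast) y_j^\ast$. So the dimension in question is that of the span of the $u_i h u_j^\ast$.

Order the words in a basis of $V$ first by length and then lexicographically. The least word of a product is the product of the least words. The spans of the $u_i$ and of the $u_j^\ast$ contain elements with least words $x_1 < \cdots < x_r$ and $x_1' < \cdots < x_r'$, respectively. The $2r - 1$ words $x_1 x_1' < \cdots < x_1 x_r' < \cdots < x_r x_r'$ are distinct.
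\end{proof}

\begin{Thm}\label{Thm:Rank}
Let $\mu_1, \mu_2$ be Jacobi-Szeg\H{o} distributions over $M_d(\C)$, neither a point mass. Suppose that the sum $\eta$ of their covariances has Kraus rank at least $3$. Then $\mu = \mu_1 \boxplus \mu_2$ is Jacobi-Szeg\H{o} if and only if $\mu_1$ and $\mu_2$ belong to one family $\mc{M}(\lambda, \theta)$.
\end{Thm}

\begin{proof}
Assume that $\mu$ is Jacobi-Szeg\H{o}. By translation and Theorem~\ref{Thm:Simple}, we may take the $\mu_i$ centered, with covariances $p \eta$ and $q \eta$, where $p, q > 0$ and $p + q = 1$. By \eqref{RF}, the cores satisfy $\rho = p \rho_1 + q \rho_2$. We claim that $\rho_1 = \rho_2$.

Granting the claim, both $\nu = \rho \boxplus \gamma_{p \eta}$ and $\nu \boxplus \gamma_{q \eta}$ are Jacobi-Szeg\H{o}. If $\nu$ is not a point mass, then it has the same core as $\gamma_{q \eta}$, namely $\delta_0$. This follows from Theorem~\ref{Thm:Simple} or from the claim, applied to this new pair. In every case $\nu$ is semicircular. Hence so is $\rho$, as required.

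To prove the claim, denote the series $s_1, s_2, s_3$ of \eqref{SystemF} by $g_i, k_i, l_i$ for $\mu_i$, and by $f_1, f_2, f_3$ for $\mu$. Thus $f_1 = p g_1 + q g_2$. With $e = 1 + \eta[f_1]$, and after renaming the Jacobi parameters,
\begin{align*}
g_1^{-1} &= e - \ell_1 - q \eta[g_2] - A_1[k_1], & k_1^{-1} &= e - \ell_1' - q \eta[g_2] - A_1'[l_1], \\
g_2^{-1} &= e - \ell_2 - p \eta[g_1] - A_2[k_2], & k_2^{-1} &= e - \ell_2' - p \eta[g_1] - A_2'[l_2], \\
f_1^{-1} &= e - \ell - C[f_2], & f_2^{-1} &= e - \ell' - C'[f_3].
\end{align*}
Suppose that $g_1 \neq g_2$. Put
\[
\Delta = g_2^{-1} - g_1^{-1}, \qquad \delta = \Delta^{(1)} = \ell_1 - \ell_2, \qquad h = (q g_1^{-1} + p g_2^{-1})^{-1}.
\]
Then $g_1^{-1} = h^{-1} - p \Delta$ and $g_2^{-1} = h^{-1} + q \Delta$. Therefore
\[
f_1^{-1} = g_2^{-1} h g_1^{-1} = p g_1^{-1} + q g_2^{-1} - pq \, \Delta h \Delta,
\]
which in degrees at least $2$ reads
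\begin{equation}\label{Mix}
C[f_2] = pq \, \eta[g_1 + g_2] + p A_1[k_1] + q A_2[k_2] + pq \, \Delta h \Delta.
\end{equation}
In particular $C = 2pq \, \eta + p A_1 + q A_2 + pq \, \delta \delta$.

\emph{Step 1: reduction modulo $U U^\ast$.} Let $U$ be as in Lemma~\ref{Lem:Supp}. By \eqref{Mix}, $\supp(\Delta h \Delta)$ lies in the span of $\eta, A_1, A_2, \delta\delta$. So $\dim U \leq 2$, and $\eta \notin U U^\ast$. Modulo series with support in $U U^\ast$, both $\Delta - \delta$ and $\Delta h \Delta$ vanish, and hence
\[
q \eta[g_2] + A_1[k_1] \equiv p \eta[g_1] + A_2[k_2] \equiv C[f_2].
\]
Suppose that $A_1 \notin \C \eta + U U^\ast$. Then $g_2 = k_1 = f_2$. Comparing the terms of degree $2$ shows that also $A_2 \notin \C \eta + U U^\ast$, and so $g_1 = f_2 = g_2$, a contradiction. The same argument applies to $A_2$.

Thus $A_i = a_i \eta + B_i$ with $B_i \in U U^\ast$. Contracting with a $\varphi$ which vanishes on $U$ and has $\eta(\varphi) > 0$ shows that $a_i \geq 0$. The $\eta$-components give $\omega := q + a_1 = p + a_2$ and
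\begin{equation}\label{Lin}
\omega f_2 = q g_2 + a_1 k_1 = p g_1 + a_2 k_2.
\end{equation}
Put $\xi_1 = (k_1 - f_2)/q$ and $\xi_2 = (k_2 - f_2)/p$. Then $g_2 = f_2 - a_1 \xi_1$ and $g_1 = f_2 - a_2 \xi_2$, and we obtain
\begin{gather}
g_1 \Delta g_2 = g_1 - g_2 = a_1 \xi_1 - a_2 \xi_2, \qquad \Delta = \delta + B_1[k_1] - B_2[k_2], \label{Diff} \\
\Delta h \Delta = \delta f_2 \delta - B_1[\xi_1] - B_2[\xi_2]. \label{Quad}
\end{gather}

\emph{Step 2: $\dim U = 1$.} Suppose that $\dim U = 2$. By \eqref{Quad} and Lemma~\ref{Lem:Supp}, the tensors $\delta\delta, B_1, B_2$ are linearly independent. Choose a basis $\delta, y$ of $U$. For $B \in U U^\ast$, let $B^{21}$ and $B^{22}$ be the coefficients of $y \delta$ and $y y^\ast$. Put $B = B_1 - B_2$ and $x_i = \xi_i^{(1)}$. The terms of degree $3$ in \eqref{Quad} which begin with $y$ give
\[
B_1^{22} x_1 + B_2^{22} x_2 = 0, \qquad B_1^{21} x_1 + B_2^{21} x_2 = -(B^{21} \delta + B^{22} y^\ast).
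\]
The real numbers $B_1^{22}, B_2^{22}$ are not both zero, because $\Delta h \Delta$ has a non-zero part beginning with $y$ and ending with $y^\ast$. The determinant of the system is non-zero, since otherwise the self-adjoint tensor $B_2^{22} B_1 - B_1^{22} B_2$ would be a multiple of $\delta \delta$. So $x_1$ and $x_2$ are multiples of $B^{21} \delta + B^{22} y^\ast$.

But \eqref{Diff} gives $a_1 x_1 - a_2 x_2 = \delta \neq 0$. Hence $B^{22} = 0$ and $B^{21} \neq 0$. The system now yields $x_1 = -\delta$ and $x_2 = \delta$. Thus $a_1 + a_2 = -1$, which is impossible.

We may therefore write $U = \C v$, $B_i = c_i v v^\ast$ and $\delta = \varepsilon v$, with $\varepsilon \in \{0, 1\}$. Put $D = c_1 k_1 - c_2 k_2$. Then $\Delta = (\varepsilon + v D) v^\ast$, and \eqref{Quad} becomes
\begin{equation}\label{Quad1}
c_1 \xi_1 + c_2 \xi_2 = \varepsilon f_2 - (\varepsilon + D v^\ast) h (\varepsilon + v D).
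\end{equation}

\emph{Step 3: $f_3 = f_2$, and $l_i = k_i$ if $a_i > 0$.} Put $e_0 = e - \ell_2 - \omega \eta[f_2]$, and let $\equiv$ now denote congruence modulo the right ideal $\mc{I} = e_0^{-1}(v \F + v^\ast \F)$. For invertible $s$, we have $s \equiv e_0^{-1}$ if and only if $s^{-1} - e_0 \in v \F + v^\ast \F$. By \eqref{Lin}, this holds for $s = g_1, g_2, h$.

We show that $\zeta = f_2 - e_0^{-1}$ lies in $\mc{I}$. If some $a_i = 0$, then $f_2$ is $g_1$ or $g_2$, and there is nothing to prove. Otherwise $\xi_i \equiv \zeta / a_i$, and
\[
D \equiv (c_1 - c_2) e_0^{-1} + \omega t \zeta, \qquad \text{where } t = c_1/a_1 - c_2/a_2.
\]
Substituting into \eqref{Quad1} gives
\[
\zeta \bigl( c_1/a_1 + c_2/a_2 - \varepsilon + \omega t \, v^\ast h (\varepsilon + v D) \bigr) \in \mc{I}.
\]
The series $e_0 \zeta$ has no constant term, and $\F$ has no zero divisors. So $\zeta \in \mc{I}$ unless the second factor vanishes.

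Suppose that it vanishes. Then $c_i = \varepsilon a_i / 2$, and $\varepsilon = 1$ because $\Delta \neq 0$. Now $D = (p g_1 - q g_2)/2$, and \eqref{Quad1} says that $(g_1 + g_2)/2 = (1 + D v) h (1 + v D)$. On the other hand,
\[
\tfrac12 (g_1 + g_2) = h + \tfrac12 (p - q) h \Delta h + \tfrac12 (p^2 + q^2) h \Delta h \Delta h + \cdots.
\]
Comparing degree $1$ gives $p = q$, so $D = v/4 + \cdots$. Comparing degree $2$ then gives $v^2/4 = v^2/2$, a contradiction.

Thus $f_2 \equiv e_0^{-1}$. By \eqref{Lin}, also $k_i \equiv e_0^{-1}$ whenever $a_i > 0$. In degrees at least $2$, this means that $\omega \eta[f_2] - C'[f_3]$ and $a_i \eta[k_i] - A_i'[l_i]$ lie in $v \F + v^\ast \F$. Since $\eta$ has rank at least $3$, there is a $\varphi$ vanishing on $v$ and $v^\ast$ with $\eta(\varphi) > 0$. Contracting with it shows that $f_3 = f_2$ and $l_i = k_i$.

\emph{Step 4: $\varepsilon = 0$ and $c_1 = c_2$.} A linear functional $\psi$ on $V$ defines a homomorphism $\psi : \F \to \C[[z]]$, by $u \mapsto \psi(u) z$. Put
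\[
W = \psi(e_0)/z, \qquad F = z \psi(f_1), \qquad G_0 = z \psi(f_2), \qquad G_i = z \psi(k_i),
\]
where we keep only those $i \in \{1, 2\}$ with $a_i > 0$. These are Laurent series in $1/W$. By Step 3 and \eqref{Lin}, there are constants $m_j, b_j, m, b$ such that
\[
G_j (W - m_j - b_j G_j) = 1, \qquad F (W - m - b G_0) = 1, \qquad F = 2 \omega G_0 - \sum_i a_i G_i.
\]
If $b_j = 0$, then $G_j = 1/(W - m_j)$. Otherwise $G_j$ involves the square root of $(W - m_j)^2 - 4 b_j$. Distinct roots of this kind are linearly independent over $\C(W)$, together with $1$. Since $F \in \C(W, G_0)$ and $a_i > 0$, every $G_i \neq G_0$ is rational. With $S = \{ i : G_i \neq G_0 \}$, we get
\begin{equation}\label{Poles}
F = G_0 + \sum_{i \in S} a_i \Bigl( G_0 - \frac{1}{W - m_i} \Bigr).
\end{equation}

If $b_0 = 0$, then $F$ has a pole at $m_0$, and the equation for $F$ forces $(m, b) = (m_0, 0)$. If $b_0 \neq 0$, apply the Galois conjugation $\bar{G}_0 = (W - m_0)/b_0 - G_0$. By \eqref{Poles}, $\bar{F}$ grows like a non-zero multiple of $W$. So $W - m - b \bar{G}_0 = O(1/W)$, and again $(m, b) = (m_0, b_0)$.

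In both cases $F = G_0$. If $S$ were non-empty, \eqref{Poles} would make $G_0$ rational with a pole at $m_i$ for $i \in S$, and so equal to $G_i$. Hence $S$ is empty, and \eqref{Lin} gives $\psi(g_1) = \psi(g_2)$. Thus $\psi(\Delta) = 0$ for every $\psi$. The terms of degrees $1$ and $2$ give $\varepsilon = 0$ and $c_1 = c_2$.

\emph{Step 5: the contradiction.} Now $\Delta = v D v^\ast$, where $D = c_1 (q \xi_1 - p \xi_2)$ is non-zero, of order $j$ say. By \eqref{Quad1}, $\xi_1 + \xi_2$ has order $2j + 2$. Hence $\xi_1$ and $-\xi_2$ agree with $D / c_1$ through degree $j$. We have $a_1 + a_2 > 0$ by \eqref{Diff}, so $a_1 \xi_1 - a_2 \xi_2$ has order $j$. But it equals $g_1 \Delta g_2$, which has order $j + 2$. This proves the claim.
\end{proof}

\section{Classes closed under free convolution}\label{Sec:Classes}

In Kraus rank one there is a second kind of closed class. For self-adjoint $a, c \in \B$ with $a \neq 0$, let $\mc{S}(a,c)$ consist of the distributions
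\[
J(m, \ m + c + t_2 a, \ m + c + t_3 a, \ldots; \ s_1 aa, \ s_2 aa, \ldots),
\]
where $m = m^\ast \in \B$, $t_n \in \R$ and $s_n \geq 0$. Recall that the tensor $aa$ is the map $b \mapsto aba$. We write $\C[[a]] \subset \F$ for the power series in $a$.

\begin{Lemma}\label{Lem:Scalar}
A Jacobi-Szeg\H{o} distribution $\mu$ which is not a point mass lies in $\mc{S}(a,c)$ if and only if its covariance is a multiple of $aa$ and its core satisfies $R_\rho - c \in \C[[a]]$. The class $\mc{S}(a,c)$ is closed under $\boxplus$.
\end{Lemma}

\begin{proof}
Let $\sigma \in \Sigma(\C)$ have Jacobi parameters $t_n, s_n$. Then $\sigma_a = J(t_1 a, \ldots; s_1 aa, \ldots)$ has moment series $\sum \sigma[x^k] a^k$. Every positive distribution whose moment series lies in $\C[[a]]$ has this form. To see this, apply positivity to polynomials in $e X e$, where $e$ is a rank one eigenprojection of $a$ with non-zero eigenvalue.

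The moment series lies in $\C[[a]]$ if and only if the cumulant series does. The first assertion follows by applying these remarks to $\mu' \boxplus \delta_{-\lambda_1 - c}$, whose cumulant series is $R_\rho - c + \alpha_1$.

For the second, it suffices to consider centered distributions which are not point masses. The case $c = 0$ follows from $\sigma_a \boxplus \tau_a = (\sigma \boxplus \tau)_a$. Adding $c$ to every $\lambda_n$ with $n \geq 2$ keeps the covariance and translates the core by $c$. By \eqref{RF}, free convolution adds the covariances and averages the cores, with weights given by the covariances. Averaging commutes with translation, so the general case follows.
\end{proof}

For $M = m_\nu - 1$, M\"obius inversion over non-crossing partitions \cite{NS06} gives
\begin{equation}\label{Mob}
R_\nu = M - Q(M) + (\text{terms of degree at least $3$ in } M).
\end{equation}
Here $Q(M)$ is the sum over the non-crossing partitions with two blocks, with a component of $M$ placed on the legs of each block. For $T$ homogeneous of degree $m$, we have $Q(T) = \sum_{i=1}^m I_i(T,T)$, where $I_i$ inserts its second argument after the $i$th leg of the first.

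\begin{Lemma}\label{Lem:Word}
Let $T \neq 0$ be homogeneous of degree $m \geq 1$, and let $0 \neq v \in V$. Then $Q(T) \neq 0$. If $Q(T) \in v^{m-1} \F$, then $T \in v^{m-1} \F$, and similarly on the right.
\end{Lemma}

\begin{proof}
Order words lexicographically, in a basis whose least element is $v$. Let $\mathbf{w}$ be the greatest word of $T$, with coefficient $t$. The greatest word of $I_i(T,T)$ is $I_i(\mathbf{w}, \mathbf{w})$, with coefficient $t^2$. So the greatest of these words does not cancel in $Q(T)$, and it is at least $I_m(\mathbf{w}, \mathbf{w}) = \mathbf{w}\mathbf{w}$. If it begins with $v^{m-1}$, then so does $\mathbf{w}$, and hence so does every word of $T$.
\end{proof}

\begin{Prop}\label{Prop:Powers}
Let $\mu$ be a Jacobi-Szeg\H{o} distribution over $M_d(\C)$ such that $\mu^{\boxplus n}$ is Jacobi-Szeg\H{o} for infinitely many $n$. Then $\mu$ belongs to some $\mc{M}(\lambda, \theta)$ or to some $\mc{S}(a,c)$.
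\end{Prop}

\begin{proof}
Let $\mu$ have covariance $\eta \neq 0$ and core $\rho$, and suppose that $R_\rho^{(\geq 3)} \neq 0$. The core of $\mu^{\boxplus n}$ is also $\rho$. So $\nu = \rho \boxplus \gamma_{n \eta}$ is Jacobi-Szeg\H{o} for infinitely many $n$. By \eqref{RF}, each of the corresponding tensors $R_\rho^{(2)} + n \eta$ spans $\supp R_\rho^{(\geq 3)}$. Hence
\[
R_\rho^{(2)} = t_0 \eta, \qquad R_\rho^{(\geq 3)} = \eta[P],
\]
where $t_0 \in \R$ and $P = P^\ast \neq 0$ has no constant term. By Lemma~\ref{Lem:Scalar}, it suffices to show that $\eta = aa$ and $P \in \C[[a]]$ for some self-adjoint $a$.

\emph{Step 1: expansion for large $n$.} Put $p = 1/(t_0 + n)$, and let $p \to 0$. All estimates refer to each degree separately. Let $C_1 = \eta/p, C_2, \ldots$ be the completely positive Jacobi parameters of $\nu$. Let $1 + M_j$ and $R_j$ be the moment and cumulant series of the core of $\nu^{[j-1]}$. By \eqref{RF} and the definition of the core,
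\begin{equation}\label{Rec}
M_1 = p P, \qquad C_{j+1} = C_j + R_j^{(2)}, \qquad R_j^{(\geq 3)} = C_{j+1}[M_{j+1}].
\end{equation}
We claim that
\begin{equation}\label{Asym}
R_j = p^j \bigl( P_j - p Q_j + O(p^2) \bigr), \qquad p C_{j+1} = \eta + O(p^2),
\end{equation}
where $P_1 = P$, $Q_1 = Q(P)$, $P_j^{(\geq 3)} = \eta[P_{j+1}]$ and $Q_j^{(\geq 3)} = \eta[Q_{j+1}]$.

For $j = 1$ this follows from \eqref{Mob}. If it holds for $j$, then \eqref{Rec} gives $M_{j+1} = O(p^{j+1})$ and
\[
\eta[M_{j+1}] = p^{j+1} \bigl( P_j - p Q_j + O(p^2) \bigr)^{(\geq 3)}.
\]
So $P_{j+1}$ and $Q_{j+1}$ exist, and $M_{j+1} = p^{j+1}(P_{j+1} - p Q_{j+1} + O(p^2))$. Since $R_{j+1} - M_{j+1} = O(p^{2j+2})$ and $2j + 2 \geq j + 3$, the claim holds for $j + 1$.

Let $\mc{N}$ be the space of series whose components of degrees $2j+1$ and $2j+2$ have the $j$-fold nested form $\eta[\cdots \eta[x] \cdots]$, for every $j$. We have shown that $P$, $P_2$ and $Q(P)$ lie in $\mc{N}$.

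\emph{Step 2: $\eta = v v^\ast$ and $P^{(1)} \in \C v$ for some $v$.} Suppose first that $x = P^{(1)} \neq 0$ and $\eta \notin \C xx$. We have
\[
R_1^{(3)} = p P^{(3)} - p^2 Q(P)^{(3)} + 2 p^3 x^3, \qquad p C_2 = \eta + p^2 P^{(2)} - p^3 xx.
\]
Compare the terms of order $p^4$ in $p R_1^{(3)} = p C_2[M_2^{(1)}]$, modulo $\eta[V]$. This gives $2 x^3 \equiv P^{(2)}[P_2^{(1)}]$, and so $P^{(2)} = s \eta + t xx$ with $t \neq 0$. Since
\[
Q(P)^{(3)} = x P^{(2)} + P^{(2)} x + P^{(2)}[x]
\]
lies in $\eta[V]$, we get $s (x \eta + \eta x) + 3 t x^3 = \eta[y]$ for some $y \in V$. Choose $\varphi$ with $\varphi(x) = 0$ and $\eta(\varphi) > 0$. Contracting with $\varphi$ gives $y = 0$. Applying $\varphi$ and $\varphi^\ast$ to the first two legs then gives $s = 0$. So $t = 0$, a contradiction.

Suppose next that $P^{(1)} = 0$. Let $T$ be the lowest component of $P$, of degree $m \geq 2$. Since $P \in \mc{N}$, the space $\supp T$ is one-dimensional, and it contains the support of $I_i(T,T)$ for $i < m$. Also $Q(T) = Q(P)^{(2m)}$ has support in $\C \eta$. Therefore $\dim \supp(TT) \leq 2$. By Lemma~\ref{Lem:Supp}, $T \in v \F v^\ast$ for some $v$. Then $Q(T)$ is a non-zero element of both $v \F v^\ast$ and $\eta[\F]$. After rescaling $v$, we have $\eta = v v^\ast$.

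\emph{Step 3: the case $v^\ast \in \C v$.} We may take $v = a$ self-adjoint. Extend $a$ to a basis of $V$, and let the weight of a word be its number of letters other than $a$. Weights in $\mc{N}$ are at most $2$. Take the part of $P$ of greatest weight $k$, and let $T$ be its lowest component, of degree $m$.

The part of $Q(P)$ of weight $2k$ and degree $2m$ is $Q(T)$. So $Q(T) \in \mc{N}$. By Lemma~\ref{Lem:Word}, $T$ begins and ends with $a^{m-1}$. Thus $T \in \C a^m$, where for $m = 1$ we use Step 2. Hence $k = 0$ and $P \in \C[[a]]$, as required.

\emph{Step 4: the case $v^\ast \notin \C v$ does not occur.} In this case $P^{(1)} = 0$, because it is a self-adjoint multiple of $v$. By Lemma~\ref{Lem:Word}, the lowest component of $P$, of degree $m$, begins with $v^{m-1}$ and ends with $(v^\ast)^{m-1}$. So $m = 2$, and $P^{(2)} = \beta v v^\ast$ with $\beta \neq 0$.

Write $\ip{f}{\mathbf{w}}$ for the coefficient of a word $\mathbf{w}$ in $f$, in a basis containing $v$ and $v^\ast$. Put $\mathbf{w} = (v v^\ast)^3$ and $\beta' = \ip{P}{(v v^\ast)^2}$. Every word of $P$ begins with $v$ and ends with $v^\ast$. Listing the partitions which contribute, we find that $\ip{Q(P)}{\mathbf{w}} = 3 \beta \beta'$ and
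\[
\ip{R_1}{\mathbf{w}} = p \ip{P}{\mathbf{w}} - 3 p^2 \beta \beta' + 2 p^3 \beta^3.
\]
The last term comes from $\{(1,2), (3,4), (5,6)\}$, whose M\"obius coefficient is $2$. The word $\mathbf{w}$ does not occur in $\mc{N}$. So $\beta' = 0$ and $\ip{R_1}{\mathbf{w}} = 2 p^3 \beta^3$.

On the other hand, $C_2 = (1/p + p \beta) v v^\ast$. With $\mathbf{u} = v^\ast v v^\ast v$, we get $\ip{R_1}{\mathbf{w}} = (1/p + p \beta) \ip{M_2}{\mathbf{u}}$. By \eqref{Mob},
\[
\ip{M_2}{\mathbf{u}} = \ip{R_2}{\mathbf{u}} + p^4 \ip{Q(P_2)}{\mathbf{u}} + O(p^5).
\]
By \eqref{Rec} and \eqref{Asym},
\[
\ip{R_2}{\mathbf{u}} = \ip{C_3}{v^\ast v} \ip{M_3}{v v^\ast} = \ip{R_2}{v^\ast v} \ip{M_3}{v v^\ast} = O(p^5).
\]
Moreover $\ip{Q(P_2)}{\mathbf{u}} = 0$. Indeed, the partitions into two pairs contribute multiples of $\ip{P_2}{v^\ast v} = \beta' = 0$. The others contribute nothing, because $P_2^{(3)} \in v V v^\ast$ and no three-letter subword of $\mathbf{u}$ begins with $v$ and ends with $v^\ast$. Thus $\ip{R_1}{\mathbf{w}} = O(p^4)$, which contradicts $\beta \neq 0$.
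\end{proof}

\begin{Thm}\label{Thm:Classes}
Every set of Jacobi-Szeg\H{o} distributions over $M_d(\C)$ which is closed under free convolution is contained in some $\mc{M}(\lambda, \theta)$ or in some $\mc{S}(a,c)$. For $d \geq 2$, these families are exactly the maximal such sets.
\end{Thm}

\begin{proof}
Point masses belong to every family, so we disregard them. Suppose that two members $\mu_1, \mu_2$ of the set have proportional covariances. Considering $\mu_1^{\boxplus j} \boxplus \mu_2^{\boxplus k}$ shows that $\rho_p = p \rho_1 + (1 - p) \rho_2$ is the core of a member for infinitely many $p$. Each cumulant of $\rho_p$ is a polynomial in $p$.

Assume first that all members have semicircular cores. We show that any two of these cores coincide. For non-proportional covariances this is Theorem~\ref{Thm:Simple}. For proportional ones, $\rho_p$ is semicircular for all $p$. If $\rho_1 \neq \rho_2$, the lowest component $T$ of $m_{\rho_1} - m_{\rho_2}$ has degree $1$ or $2$. In the first case, the coefficient of $p^3$ in $R_{\rho_p}^{(3)}$ is $2 T^3 \neq 0$. In the second, the coefficient of $p^2$ in $R_{\rho_p}^{(4)}$ is $-Q(T) \neq 0$. Both are impossible, so the set lies in one $\mc{M}(\lambda, \theta)$.

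Now assume that the core of some member $\mu_1$ is not semicircular. By Proposition~\ref{Prop:Powers}, $\mu_1$ lies in some $\mc{S}(a,c)$. Let $\mu_2$ be any other member. By Theorem~\ref{Thm:Simple}, its covariance is a multiple of $aa$. The distribution $\rho_p$ is semicircular for only finitely many $p$. So Proposition~\ref{Prop:Powers} and Lemma~\ref{Lem:Scalar} give $R_{\rho_p}^{(\geq 2)} \in \C[[a]]$ for infinitely many $p$, and hence for all $p$, including $p = 0$. The coefficient of $p^2$ in $R_{\rho_p}^{(2)}$ is $-xx$, where $x$ is the difference of the means of $\rho_1$ and $\rho_2$. So $x \in \R a$, and $\mu_2 \in \mc{S}(a,c)$.

Finally, all the families are closed, and for $d \geq 2$ none is properly contained in another. Indeed, $\mc{M}(\lambda, \theta)$ has members of Kraus rank $d^2$, and their core determines $\lambda$ and $\theta$. The family $\mc{S}(a,c)$ has members with non-semicircular core, and each of these determines $\R a$ and $c + \R a$.
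\end{proof}

\section{Concrete examples}\label{Sec:Examples}

\begin{Example}
The passage to $\B^{\ast\ast}$ in Theorem~\ref{Thm:Favard} is necessary. Let $\B = C([0,1], M_2(\C))$, and let $u, u' \in M_2(\C)$ be linearly independent self-adjoint unitaries. On $\C^2 \otimes \C^3$, where $\C^3$ has basis $e_0, e_1, e_2$ and matrix units $e_{ij}$, put
\[
X(t) = u \otimes (e_{01} + e_{10} + e_{12} + e_{21}) + t \, u' \otimes (e_{02} + e_{20}).
\]
Let $E$ be the compression to $\C^2 \otimes e_0$. Evaluation at $t$ is a subrepresentation of the universal one, so we may carry out the construction there. For $t > 0$ we get $H_2 = 0$. For $t = 0$ we get $H_n = \C^2 \otimes e_n$ for $n \leq 2$, and $a_1 = a_2 = u$. So $\alpha_1[\alpha_2[1]]$ equals $1$ at $t = 0$ and $0$ at every $t > 0$. It does not belong to $\B$.
\end{Example}

\begin{Example}
Boundedness cannot be dropped from Theorem~\ref{Thm:Favard}. Let $\B = \ell^\infty(\mathbb{N})$. Let $X$ be central, with the scalar distribution $J(0, k, 0, \ldots; e^{-k}, 0, \ldots)$ in the $k$th coordinate. Every moment is bounded in $k$, so this defines $\mu \in \Sigma(\B)$. A Jacobi operator representing $\mu$ would give
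\[
\mu[X^3] = a_1^\ast \lambda_2 a_1 \leq \|\lambda_2\| \, \mu[X^2].
\]
This says that $k \leq \|\lambda_2\|$ for all $k$, which is absurd. The second part of Theorem~\ref{Thm:Joint} still applies to such distributions, by Remark~\ref{Rem:Boolean}.
\end{Example}

\begin{Example}
Some condition on the rank is needed in Theorem~\ref{Thm:Rank}. For any $\sigma, \tau \in \Sigma(\C)$, free Meixner or not, the convolution $\sigma_a \boxplus \tau_a = (\sigma \boxplus \tau)_a$ is Jacobi-Szeg\H{o}.

We have not determined which individual pairs over $M_d(\C)$ have a Jacobi-Szeg\H{o} convolution when their covariances are proportional and of Kraus rank one or two. Theorem~\ref{Thm:Classes} suggests that such a pair must lie in one $\mc{M}(\lambda, \theta)$ or one $\mc{S}(a,c)$. It proves this when all the convolutions $\mu_1^{\boxplus j} \boxplus \mu_2^{\boxplus k}$, $j, k \geq 0$, are Jacobi-Szeg\H{o}.
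\end{Example}

\end{document}
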